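\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Unique ergodicity and mixing]{Unique ergodicity and mixing for the one-dimensional stochastic Navier-Stokes-Korteweg equations}
\author{Claude}
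\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the damped Navier-Stokes-Korteweg equations on the circle, with viscosity $\rho^\alpha$, capillarity $\rho^\beta$ and a force that is white in time. Donatelli, Pescatore and Spirito constructed an invariant measure when $\alpha+\beta+1\le0$ and left its uniqueness open. We remove this restriction, obtaining invariant measures with exponential entropy moments in the whole range where the Markov semigroup has been constructed. In the same range we prove uniqueness under a H\"ormander condition which can be met by two Fourier modes, or even by a single Brownian motion. No smallness is assumed. The convergence to equilibrium is faster than every power of time, and it is exponential for non-degenerate noise. The vacuum is controlled by a minimum principle for the potential of a density-dependent effective velocity.
\end{abstract}

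\maketitle

\section{Introduction}
\noindent
On $\T=\mathbb R/\mathbb Z$, the density $\rho$ and the velocity $u$ of a randomly forced capillary fluid solve
\begin{equation}\label{system}
\begin{cases}
\partial_t\rho+\partial_x(\rho u)=0,\\
\mathrm d(\rho u)+\partial_x(\rho u^2)\,\mathrm dt=[\partial_x\Sigma-\varepsilon\rho u]\,\mathrm dt+\rho\sum_{k\ge1}\sigma_k(x)\,\mathrm dW^k.
\end{cases}
\end{equation}
The total stress $\Sigma$ is made of a viscous part, the Korteweg tensor and the pressure:
\[
\Sigma=\rho^\alpha u_x+\cK-p(\rho),\qquad
\cK=\rho^{\beta+1}\rho_{xx}+\frac{\beta-1}{2}\rho^\beta\rho_x^2,\qquad p(\rho)=a^2\rho^\gamma.
\]
Here $\alpha\ge0$, $\beta\in\mathbb R$, $\gamma\ge1$ and $a,\varepsilon>0$. The $W^k$ are independent Brownian motions and
\begin{equation}\label{noise}
\sum_{k\ge1}\|\sigma_k\|_{H^2}^2<\infty.
\end{equation}
The phase space is
\[
\cX=\Big\{(\rho,u)\in H^2(\T)\times H^1(\T):\ \int_\T\rho\,dx=1,\ \rho>0\Big\},
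\]
and it always carries the $H^1\times L^2$ metric. Donatelli, Pescatore and Spirito \cite{DPS} showed that \eqref{system} generates a Feller semigroup $\cP_t$ on $\cX$ under the strong coercivity condition
\begin{equation}\tag{SCC}\label{SCC}
2\alpha-4\le\beta\le2\alpha-1
\end{equation}
and the no-vacuum condition
\begin{equation}\tag{NV}\label{NV}
0\le\alpha\le\tfrac12\quad\text{or}\quad\beta\le-2.
\end{equation}
Their main theorem gives an invariant measure if, in addition,
\begin{equation}\tag{T}\label{T}
\alpha+\beta+1\le0.
\end{equation}
Our first result dispenses with \eqref{T}. The entropy $\cE$ and its dissipation $\cD$ are defined in \eqref{defE}--\eqref{defD}, and $\|\sigma\|_{L^\infty}^2=\sup_x\sum_k\sigma_k(x)^2$.

\begin{theorem}\label{thm1}
Assume \eqref{noise}, \eqref{SCC} and \eqref{NV}. Then $\cP_t$ has an invariant probability measure on $\cX$. Moreover, there is $c_0>0$ such that every invariant probability measure $\nu$ satisfies
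\begin{equation}\label{moments}
\int_\cX e^{c_0\cE}\,d\nu<\infty,\qquad
\int_\cX\cD\,d\nu=\frac12\int_\cX\int_\T\rho\sum_k\sigma_k^2\,dx\,d\nu\le\frac12\|\sigma\|_{L^\infty}^2.
\end{equation}
\end{theorem}

To state the uniqueness result, let $\mathcal H_\sigma$ be the smallest closed subspace of $L^2(\T)$ which contains every $\sigma_k$, and which contains $\partial_x(f\sigma_k)$ for every $k$ and every smooth $f\in\mathcal H_\sigma$. Our H\"ormander condition is
\begin{equation}\tag{H}\label{H}
\mathcal H_\sigma\text{ contains all functions of zero mean.}
\end{equation}
We also consider a stronger non-degeneracy condition: for some $C,s\ge1$ and all $n\ge1$,
\begin{equation}\tag{ND}\label{ND}
\begin{gathered}
\text{every trigonometric polynomial $f$ of degree at most $n$}\\
\text{is of the form }f=\textstyle\sum_kb_k\sigma_k\text{ with }\|b\|_{l^2}\le Cn^s\|f\|_{L^2}.
\end{gathered}
\end{equation}

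\begin{theorem}\label{thm2}
Assume \eqref{noise}, \eqref{SCC}, \eqref{NV} and \eqref{H}. Then the invariant probability measure $\nu$ is unique. For every $m\ge1$ there is $C_m$ such that
\begin{equation}\label{mixing}
\Big|\cP_t\phi(\rho_0,u_0)-\int_\cX\phi\,d\nu\Big|\le C_m(1+t)^{-m}e^{c_0\cE(\rho_0,u_0)}
\end{equation}
for all $t\ge0$, all $(\rho_0,u_0)\in\cX$ and all $1$-Lipschitz $\phi:\cX\to[-1,1]$. If \eqref{ND} holds, then $C_m(1+t)^{-m}$ can be replaced by $Ce^{-ct}$ for some $c,C>0$.
\end{theorem}

\begin{remark}
The exponents added by Theorem \ref{thm1} form the triangle
\begin{equation}\label{triangle}
0<\alpha\le\tfrac12,\qquad-1-\alpha<\beta\le2\alpha-1.
\end{equation}
It contains the quantum case $\beta=-1$ for all $0<\alpha\le\frac12$, and constant capillarity for $\alpha=\frac12$. Condition \eqref{H} holds as soon as the span of the $\sigma_k$ contains $\cos2\pi x$ and $\sin2\pi x$, or the single function $2+\cos2\pi x$. If the noise forces the sines and cosines of a set of positive frequencies, \eqref{H} holds exactly when these frequencies have no common divisor, that is, when the noise has no translation symmetry. See Appendix \ref{app}. Condition \eqref{ND} holds for $\sigma_k=k^{-3}e_k$, where $(e_k)$ is the trigonometric basis.
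\end{remark}

\subsection{Comparisons with previous results}
Invariant measures for a compressible fluid were constructed in \cite{CGT}, in one dimension, without capillarity and with $\alpha=0$, $\gamma=1$. In three dimensions, stationary solutions were obtained in \cite{BFHM}. The closest work is \cite{DPS}, where uniqueness is listed as an open problem. We know of no earlier uniqueness or mixing theorem for \eqref{system}. Three points deserve comment.
\begin{itemize}
\item In \cite{DPS}, tightness comes from the compactness of the sublevel sets of $\cD$. This fails in \eqref{triangle}: for large $N$, $\cD$ stays bounded on the normalized densities $(\delta+\sin^2\pi x)^N$ as $\delta\to0$. We show instead that, while the noise is small, the mean pressure lifts the density out of the vacuum in a time which does not depend on how deep the vacuum is. The entropy is then reset to a bounded value, and this makes $e^{c_0\cE}$ a Lyapunov function. The proof combines the momentum potential of Kazhikhov and Shelukhin \cite{KaSh} with a density-dependent version of the effective velocities used by Burtea and Haspot \cite{BH} for $\beta=2\alpha-3$. Without capillarity and noise, the disappearance of vacuum in finite time is due to Li, Li and Xin \cite{LLX}.
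\item The system is quasilinear and not polynomial, so the theory of Hairer and Mattingly \cite{HM1,HM2} does not apply directly. It is, however, quadratic in the forced variable $u$. This allows us to adapt the quadratic variation argument of Mattingly and Pardoux \cite{MP} and to prove that the linearized system is approximately controllable.
\item Compensating the compact linearized flow by a finite-dimensional shift of the noise is an idea of Kuksin, Nersesyan and Shirikyan \cite{KNS}. For white noise, Liu, Lu and Shi \cite{LLS} recently gave a polynomial mixing criterion based on a Lyapunov function, compactness, dense range and irreducibility. Section \ref{Sec5} has the same architecture, and its renewal step follows \cite[Chapter 3]{KS}. We give a full proof because $\cX$ is not complete and our Lipschitz bounds are doubly exponential in $\sqrt\cE$.
\end{itemize}

\subsection{Open problems}
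We do not prove uniqueness for every noise satisfying \eqref{noise}. If all the $\sigma_k$ have period $1/N$, the $1/N$-periodic states form an invariant set, and we do not know whether there can be an invariant measure outside it. In finite dimensions a degenerate noise can have this effect \cite{CH}. We also do not know whether the rate is exponential under \eqref{H} alone. Exponents outside \eqref{SCC} and \eqref{NV} are not treated.

\subsection{State of the art for Korteweg fluids}
The entropy method goes back to Bresch and Desjardins \cite{BD}, and \eqref{SCC} to Germain and LeFloch \cite{GL}. Weak solutions with vacuum are studied in \cite{ABS}, and stochastic strong solutions in \cite{P1}. In \cite{P2}, \eqref{NV} is relaxed for frictions such as $-\varepsilon u$, which near the vacuum are stronger than the one in \eqref{system}.

\medskip\noindent
\textbf{Organization of the paper.} Section \ref{Sec2} states the results of \cite{DPS} that we use. Section \ref{Sec3} contains the minimum principle and the Lyapunov estimate. Section \ref{Sec4} deals with stability and with the control of the linearized system. Both theorems are proved in Section \ref{Sec5}, and Appendix \ref{app} verifies \eqref{H} in the examples.

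\section{Stochastic setting and well-posedness}\label{Sec2}
\noindent
\textbf{Notation and conventions.} From now on \eqref{noise}, \eqref{SCC} and \eqref{NV} are in force. In particular $0\le\alpha\le1$. We write $\|\cdot\|$ for the $L^2(\T)$ norm, $\langle\cdot,\cdot\rangle$ for the corresponding pairing, and $\int$ for $\int_\T dx$. The constants $c,C>0$ may change from line to line and may depend on the parameters and on $\sigma$. We set
\[
Q=\rho^{\alpha-2}\rho_x,\qquad A=\rho^{\frac{\beta-1}2}\rho_x,\qquad U=(A,u).
\]
By the mass constraint $A$ determines $\rho$, see Section \ref{Sec4}. We therefore identify $(\rho,u)$ with $U$. The rest state $(1,0)$ is $U=0$.

\subsection{Stochastic setting}
The process $w(t)=\sum_k\sigma_kW^k(t)$ has continuous paths in $H^2$. On a time interval $[0,T]$, let $E$ be the space of such paths starting at $0$, with the supremum norm, and let $\mathfrak m$ be the law of $w$. Every ball of $E$ centred at $0$ has positive $\mathfrak m$-measure. With $\tilde u=u-w$ and $D_t=\partial_t+u\partial_x$, system \eqref{system} becomes
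\begin{equation}\label{pathwise}
D_t\rho=-\rho u_x,\qquad\rho D_t\tilde u=\Sigma_x-\rho(\varepsilon+w_x)u.
\end{equation}
A \emph{solution driven by} $w\in E$ is a solution of \eqref{pathwise} with $\rho>0$, $\int\rho=1$ and
\[
\rho\in C([0,T];H^2)\cap L^2(0,T;H^3),\qquad u\in C([0,T];H^1)\cap L^2(0,T;H^2).
\]
The equations then give $\rho\in H^1(0,T;H^1)$ and $A,\tilde u\in H^1(0,T;L^2)$.

\subsection{Entropy and Markovian framework}
Let $h(\rho)=a^2\rho^\gamma/(\gamma-1)$, or $a^2\rho\log\rho$ if $\gamma=1$. Let $I''(\rho)=\frac\varepsilon2\rho^{\alpha-2}$ with $I(1)=I'(1)=0$. The energy, the entropy and the entropy dissipation are
\begin{align}
H&=\int\Big(\frac12\rho u^2+h(\rho)+\frac12\rho A^2\Big),\notag\\
\cE&=\int\Big(\frac14\rho u^2+\frac14\rho(u+Q)^2+h(\rho)+\frac12\rho A^2+I(\rho)\Big),\label{defE}\\
\cD&=\int\Big(\frac{\gamma a^2}2\rho^{\gamma+\alpha-3}\rho_x^2+\frac12\rho^\alpha u_x^2+\varepsilon\rho u^2+\frac12\cK Q_x\Big).\label{defD}
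\end{align}
By Jensen's inequality, $\int h(\rho)\ge0$, $\int p(\rho)\ge a^2$ and $\int\rho^\alpha\le1$.

\begin{theorem}[{\cite[Theorem 2.1, Lemma 5.1, Proposition B.2 and its proof]{DPS}}]\label{known}
For every initial state in $\cX$, almost surely there is a unique global solution driven by $w$. The associated Markov semigroup $\cP_t$ is Feller on $\cX$. We have
\begin{equation}\label{balance}
\cE(t)+\int_0^t\cD\,ds=\cE(0)+\frac12\int_0^t\!\int\rho\sum_k\sigma_k^2\,ds+\mathcal Z(t),
\end{equation}
where $\mathcal Z$ is a continuous local martingale with $\langle\mathcal Z\rangle(t)\le C\int_0^t\cD\,ds$. With $b_0=\frac12\|\sigma\|_{L^\infty}^2$, there is $\gamma_0>0$, independent of the initial state, such that
\begin{equation}\label{Y}
Y:=\sup_{t\ge0}\Big(\cE(t)+\frac12\int_0^t\cD\,ds-b_0t\Big)-\cE(0)\quad\text{satisfies}\quad\PP(Y\ge R)\le e^{-\gamma_0R}
\end{equation}
for all $R>0$.
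\end{theorem}

\section{A priori estimates}\label{Sec3}
\begin{lemma}\label{static}
On $\cX$ we have
\begin{equation}\label{staticbounds}
\|\log\rho\|_{L^\infty}\le C\sqrt\cE,\qquad\|U\|^2\le e^{C(1+\sqrt\cE)},\qquad\|U\|_{H^1}^2\le e^{C(1+\sqrt\cE)}\cD.
\end{equation}
If $\cD\le D_0$, then $H\le C(D_0)$, and under \eqref{T} also $\cE\le C(D_0)$.
\end{lemma}
\begin{proof}
Since $\rho$ takes the value $1$,
\begin{equation}\label{logs}
\log\max\rho\le\int_{\{\rho\ge1\}}\frac{|\rho_x|}\rho,\qquad-\log\min\rho\le\int_{\{\rho\le1\}}\frac{|\rho_x|}\rho.
\end{equation}
The first integral is at most $\int\rho|Q|\le\|\sqrt\rho Q\|$. The second is at most $\|\sqrt\rho Q\|$ if $\alpha\le\frac12$, and at most $\|\sqrt\rho A\|$ if $\beta\le-2$. This gives the first two bounds.

Put $\theta=\frac{\alpha+\beta+1}3$ and $P=\rho^{\theta-1}\rho_x$. Integration by parts gives, as in \cite{DPS},
\[
\int\cK Q_x=\int\rho^\theta P_x^2+\frac{(2\alpha-1-\beta)(\beta+4-2\alpha)}{18}\int\rho^{\alpha+\beta-3}\rho_x^4\ge\int\rho^\theta P_x^2.
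\]
Since $P$ has zero mean and $A$ is $P$ times a power of $\rho$, we get
$\|A\|_{H^1}\le e^{C(1+\sqrt\cE)}(1+\|A\|)\|P_x\|$. The third bound follows.

Next we claim that
\begin{equation}\label{wP}
\int\rho^{\alpha+\beta-1}\rho_x^2=\int\rho^\theta P^2\le\int\rho^\theta P_x^2\le2\cD.
\end{equation}
For $\theta=0$ this is Poincar\'e's inequality. Otherwise let $f=\rho^\theta$ and $f_0=\min f$. Then $\int ff_x^2=-\frac12\int(f^2-f_0^2)f_{xx}$ and $0\le f^{-1/2}(f^2-f_0^2)\le2\int f^{1/2}|f_x|$, so the claim follows from the Cauchy-Schwarz inequality.

Now let $\cD\le D_0$. As $\gamma+\alpha-3\ge-2$, the pressure term of $\cD$ and \eqref{logs} bound $\max\rho$. Since $\alpha\le1$, \eqref{wP} then bounds $\int\rho^\beta\rho_x^2$, and hence $H$. Under \eqref{T} we have $\alpha+\beta-1\le-2$, so \eqref{wP} and \eqref{logs} also bound $1/\rho$, and hence $\cE$.
\end{proof}

\subsection{Pathwise estimates}
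The point of the next result is that its constants do not depend on the initial entropy.

\begin{proposition}\label{reset}
For every $D_0$ there are $T_0\ge1$, $R$ and $\eta>0$ with the following property. If a solution is driven by $w$, with $\cD(0)\le D_0$ and $\sup_{[0,T_0]}\|w\|_{H^2}\le\eta$, then $\cE(t)\le R$ for some $t\in[0,T_0]$.
\end{proposition}
\begin{proof}
Under \eqref{T} we may take $t=0$. Otherwise \eqref{triangle} holds, so that
\[
\alpha>0,\qquad\beta>-2,\qquad q:=\beta+3-2\alpha\in(0,2].
\]
We use two forms of the Korteweg tensor:
\begin{equation}\label{Kforms}
\cK=(\rho^{\beta+1}\rho_x)_x-\frac{\beta+3}2\rho^\beta\rho_x^2=\rho^{\alpha+q}Q_x+\frac q2\rho^\beta\rho_x^2.
\end{equation}
We will choose $\eta\le1/T_0$. In this proof $C$ may depend on $D_0$, but not on $T_0$ or $\eta$.

\emph{Step 1: energy.} Let $\tilde H=H(\rho,\tilde u)$ and $\cN=\int(\rho^\alpha\tilde u_x^2+\rho\tilde u^2)$. By \eqref{pathwise},
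\[
\frac{d}{dt}\tilde H=-\int\rho^\alpha u_x\tilde u_x-\int\rho(\varepsilon+w_x)u\tilde u+\int(\cK-p)w_x.
\]
Since $\beta>-2$, we have $\|\rho^{(\beta+2)/2}\|_{L^\infty}\le1+C\tilde H^{1/2}$. By the first form in \eqref{Kforms}, the last integral is therefore at most $C\eta(1+\tilde H)$. Young's inequality gives $\frac d{dt}\tilde H+c\cN\le C\eta(1+\tilde H)$. By Lemma \ref{static} and Gronwall's lemma,
\begin{equation}\label{en}
\sup_{[0,T_0]}\big(\tilde H+\|\rho\|_{L^\infty}\big)+\int_0^{T_0}\cN\,dt\le C.
\end{equation}

\emph{Step 2: the momentum potential.} Let $\bar u=\int\rho\tilde u$ and define $\varphi$ by $\varphi_x=\rho(\tilde u-\bar u)$ and $\int\varphi=0$. Then
\begin{equation}\label{phibound}
\|\varphi\|_{L^\infty}\le\|\varphi_x/\sqrt\rho\|\le\min\{\sqrt\cN,C\}.
\end{equation}
With $g=-(\varepsilon+w_x)u$, we have $\partial_xD_t\varphi=\rho D_t(\tilde u-\bar u)=\Sigma_x+\rho(g-\int\rho g)$ and $\int D_t\varphi=\int u\varphi_x$. Hence
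\begin{equation}\label{phieq}
D_t\varphi=\Sigma-\int\Sigma+\mathfrak r,\qquad|\mathfrak r|\le2\int\rho|g|+\Big|\int u\varphi_x\Big|\le C(\eta+\sqrt\cN).
\end{equation}
Multiply by $\rho\varphi$, integrate, and move one derivative from $(\rho^{\beta+1}\rho_x)_x$ onto $\rho\varphi$. By \eqref{en} and \eqref{phibound}, this gives $|\frac d{dt}\int\rho\varphi^2|\le C\sqrt\cN$. Moreover,
\[
\int\rho\varphi^2\le\cN,\qquad\|\varphi\|_{L^\infty}^2\le\int\rho\varphi^2+2\int|\varphi\varphi_x|\le C\Big(\int\rho\varphi^2\Big)^{1/2}.
\]
Let $T_0=n\tau$, with $\tau\ge1$ and $n\in\mathbb N$ to be chosen. Some interval $\mathcal I\subset[0,T_0]$ of length $\tau$ satisfies $\int_{\mathcal I}\cN\le C/n$. The last three inequalities then yield
\begin{equation}\label{quiet}
\int_{\mathcal I}\sqrt\cN\,dt+\sup_{\mathcal I}\|\varphi\|_{L^\infty}^4\le C\sqrt{\tau/n}.
\end{equation}

\emph{Step 3: the minimum principle.} Let $\rho_*=8^{-1/q}<\frac12$. For $0<r\le\rho_*$ put
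\[
\lambda(r)=\frac{1+\sqrt{1-4r^q}}2,\qquad\Phi(r)=\int_0^r\lambda(s)s^{\alpha-1}\,ds.
\]
Thus $0<\lambda<1$, $\lambda'<0$ and $\lambda(1-\lambda)=r^q$. Extend $\Phi$ to a smooth increasing function on $(0,\infty)$, and set
\[
Z=\Phi(\rho)+\varphi,\qquad z(t)=\min_xZ(t,x).
\]
Since $Z\in H^1(0,T_0;H^1)$, the function $z$ is absolutely continuous. For almost every $t$, $Z(t)$ is of class $C^2$, the equations hold pointwise, and $z'(t)=\partial_tZ(t,x_t)$ at every minimum point $x_t$.

Suppose that $\rho(t,x_t)<\rho_*$. Near $x_t$ we have $Z_x=\rho(\lambda Q+\tilde u-\bar u)$. At $x_t$, therefore, $Z_x=0$ and $(\lambda Q+\tilde u)_x\ge0$. By \eqref{phieq},
\[
z'=D_tZ=(1-\lambda)\rho^\alpha u_x+\cK-p(\rho)-\int\Sigma+\mathfrak r.
\]
The second form in \eqref{Kforms}, the identity $\lambda(1-\lambda)=\rho^q$ and $\rho_xQ\ge0$ give
\[
(1-\lambda)\rho^\alpha u_x+\cK=(1-\lambda)\rho^\alpha\big[(\lambda Q+\tilde u)_x+w_x-\lambda'\rho_xQ\big]+\frac q2\rho^\beta\rho_x^2\ge-C\eta.
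\]
The first form gives $\int\cK\le0$, so $-\int\Sigma\ge a^2-C(\eta+\sqrt\cN)$. Also $p(\rho)\le a^2/2$ at $x_t$. Consequently
\begin{equation}\label{minprinc}
z'\ge\frac{a^2}2-C(\eta+\sqrt\cN)\qquad\text{whenever }\rho(t,x_t)<\rho_*.
\end{equation}

\emph{Step 4: conclusion.} Let $\Phi_*=\Phi(\rho_*)$, define $\rho_1$ by $\Phi(\rho_1)=\Phi_*/2$, and take $\tau=\max\{1,4\Phi_*/a^2\}$. By \eqref{quiet}, for large $n$ we have $|\varphi|\le\Phi_*/8$ on $\mathcal I$. Suppose that $\min_x\rho<\rho_1$ throughout $\mathcal I$. Then $-\Phi_*/8\le z\le5\Phi_*/8$ and $\Phi(\rho(t,x_t))\le3\Phi_*/4$, so \eqref{minprinc} applies. Integrating it over $\mathcal I$ gives
\[
\Phi_*\ge2\Phi_*-C\big(\eta\tau+\sqrt{\tau/n}\big).
\]
This is false for $n$ large and $\eta$ small. Thus $\rho\ge\rho_1$ at some time in $\mathcal I$, and at that time \eqref{en} bounds $\cE$.
\end{proof}

\subsection{A Lyapunov function}
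\begin{proposition}\label{lyap}
There are $T\ge1$, $c_0\in(0,1)$ and $C_0$ such that $F=e^{c_0\cE}$ satisfies
\begin{equation}\label{drift}
\cP_TF\le(1-c_0)F+C_0,\qquad\sup_{t\ge0}\cP_tF\le CF.
\end{equation}
\end{proposition}
\begin{proof}
Apply Proposition \ref{reset} with $D_0=4b_0+2/\gamma_0+4$. Let $T=2T_0$ and $p_0=\PP(\sup_{[0,T_0]}\|w\|_{H^2}\le\eta)>0$. Define the events
\[
B_1=\{\cD>D_0\text{ on }[0,T_0]\},\qquad B_2=B_1^c\cap\Big\{\min_{[0,T]}\cE\le R\Big\}.
\]
The strong Markov property at the first time when $\cD\le D_0$ gives $\PP(B_2)\ge p_0\PP(B_1^c)$. Applied at the first time when $\cE\le R$, together with \eqref{Y}, it gives $\E[F(U(T));B_2]\le C$ for $c_0\le\gamma_0/2$.

By \eqref{Y}, $\cE(T)\le\cE(0)+X$, where $X=b_0T+Y-\frac12D_0T_0\one_{B_1}$. Note that $X\ge0$ on $B_2$. If also $c_0D_0T_0\le2p_0$, a second order expansion of the exponential yields
\begin{align*}
\E[e^{c_0X};B_2^c]&\le\E e^{c_0X}-\PP(B_2)\\
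&\le1+c_0(b_0T+\gamma_0^{-1})-\tfrac12c_0D_0T_0\,\PP(B_1)-p_0\PP(B_1^c)+Cc_0^2\\
&\le1+c_0\big(2b_0T_0+\gamma_0^{-1}-\tfrac12D_0T_0\big)+Cc_0^2\le1-2c_0+Cc_0^2.
\end{align*}
The first inequality in \eqref{drift} follows for small $c_0$. The second follows by iteration, since \eqref{Y} gives $\cP_tF\le CF$ for $t\le T$.
\end{proof}

\section{Stability and applications}\label{Sec4}
\noindent
In this section $T>0$ is arbitrary and the constants may depend on it. Let $\mathbb H$, $\mathbb V$ and $\mathbb V'$ be the spaces of pairs in $L^2$, $H^1$ and $H^{-1}$ whose first component has zero mean. Put
\[
\mathbb Y=C([0,T];\mathbb H)\cap L^2(0,T;\mathbb V),\qquad\mathbb W=L^2(0,T;\mathbb V)\cap H^1(0,T;\mathbb V')\subset\mathbb Y.
\]
Recall that the pairing of two elements of $\mathbb W$ is absolutely continuous in time.

We have $A=\partial_x\Theta(\rho)$ with $\Theta'(r)=r^{(\beta-1)/2}$. Two densities of mass one agree at some point, so
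\begin{equation}\label{rhoA}
\|\Theta(\rho)-\Theta(\rho')\|_{L^\infty}\le\|A-A'\|.
\end{equation}
Conversely, $\rho$ is recovered from $A$ by integrating and adjusting one constant to the mass. Thus, if $\Lambda\ge2$ and $\Lambda^{-1}\le\rho\le\Lambda$, the map $A'\mapsto\rho'\in L^\infty$ is defined and smooth on the ball of radius $\Lambda^{-C}$ about $A$. On this ball $\rho/2\le\rho'\le2\rho$, and the first two derivatives are bounded by $\Lambda^C$.

Let $\varsigma=\rho^{(\beta+1)/2}$. In the variables $U$, which are those of \cite{BDD,DPS}, system \eqref{pathwise} reads $\partial_t(U-(0,w))=\cF(U)$, where
\begin{equation}\label{F}
\cF(U)=\begin{pmatrix}-(\varsigma u_x+uA)_x\\[2pt]\big(\varsigma A_x+\rho^{\alpha-1}u_x+\frac12A^2-\frac12u^2-h'(\rho)\big)_x+Qu_x-\varepsilon u\end{pmatrix}.
\end{equation}
This has the form
\begin{equation}\label{structure}
\cF(U)=(M(\rho)U_x)_x+B(\rho)(U,U_x)+B_0(\rho)U,\qquad M=\begin{pmatrix}0&-\varsigma\\\varsigma&\rho^{\alpha-1}\end{pmatrix}.
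\end{equation}
Here $B$ is bilinear, $B_0$ is linear, and their coefficients are multiples of powers of $\rho$. As in \cite[Proposition 3.4]{DPS}, a small cross term reveals the parabolicity. For the constant matrix $S=\left(\begin{smallmatrix}1&\eta\\\eta&1\end{smallmatrix}\right)$ with $\eta=\Lambda^{-C}$ small enough, and for $(2\Lambda)^{-1}\le\rho\le2\Lambda$,
\begin{equation}\label{coercive}
S\xi\cdot M\xi=\eta\varsigma\xi_1^2+\eta\rho^{\alpha-1}\xi_1\xi_2+(\rho^{\alpha-1}-\eta\varsigma)\xi_2^2\ge\Lambda^{-C}|\xi|^2.
\end{equation}

\subsection{Quantitative stability}
To a solution $U$ driven by $w$ we attach the numbers
\[
\Xi=1+\sup_{[0,T]}\cE+\int_0^T\cD\,dt+\|w\|_E,\qquad\ell=\exp(C_*\sqrt\Xi),
\]
where $C_*$ is a large constant. By \eqref{Y} and Fernique's theorem,
\begin{equation}\label{ellmom}
\E\,\ell^k\le C_kF(U(0))\qquad\text{for every }k\ge1.
\end{equation}

\begin{proposition}\label{stab}
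If $C_*$ is large enough, the following hold.
\begin{itemize}
\item[(i)] $\sup_{[0,T]}\|U\|_{H^1}\le e^\ell(1+\|U(0)\|_{H^1})$ and $\|U(T)\|_{H^1}\le e^\ell$.
\item[(ii)] Let $U'$ be driven by $w'+\int_0^\cdot f$, and let $\Delta=\|U'(0)-U(0)\|+\|w'-w\|_E+\|f\|_{L^2_{t,x}}$. If $\Delta\le e^{-\ell}$, then $\|U'-U\|_{\mathbb Y}\le e^\ell\Delta$.
\end{itemize}
\end{proposition}
\begin{proof}
By \eqref{staticbounds}, a number $\Lambda=e^{C\sqrt\Xi}$ bounds $\rho$, $1/\rho$, $\|U\|$, $\int_0^T\|U_x\|^2dt$ and $\|w\|_E$.

(i) For $\tilde U=U-(0,w)$ we have $\|\cF(U)-M\tilde U_{xx}\|\le\Lambda^C(1+\|U_x\|^2)$. Testing with $-S\tilde U_{xx}$ and using \eqref{coercive} gives
\[
\frac d{dt}\langle S\tilde U_x,\tilde U_x\rangle\le\Lambda^C(1+\|U_x\|^2)(1+\|\tilde U_x\|^2).
\]
Apply Gronwall's lemma, first from time $0$, and then from a time at which $\|U_x\|^2\le\Lambda/T$.

(ii) Let $\delta=U'-U$. As long as $\|\delta\|\le\Lambda^{-C}$, \eqref{structure} gives $\cF(U')-\cF(U)=(M(\rho')\delta_x)_x+\mathcal R$, where
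\begin{equation}\label{rem}
|\langle\mathcal R,\zeta\rangle|\le\Lambda^C\Big((1+\|U_x\|)\|\delta\|\,\|\zeta\|_{H^1}+\|\delta_x\|\,\|\zeta\|_{L^\infty}\Big).
\end{equation}
Let $\tilde\delta=\delta-(0,w'-w)$ and test its equation with $S\tilde\delta$. By \eqref{coercive}, the inequality $\|\zeta\|_{L^\infty}^2\le C\|\zeta\|\|\zeta\|_{H^1}$ and Young's inequality,
\[
\frac d{dt}\langle S\tilde\delta,\tilde\delta\rangle+\Lambda^{-C}\|\tilde\delta_x\|^2\le\Lambda^C(1+\|U_x\|^2)\big(\|\tilde\delta\|^2+\|w'-w\|_E^2\big)+\|f\|^2.
\]
Gronwall's lemma gives the bound $e^{\Lambda^C}\Delta$. For large $C_*$ this also shows, by continuity, that $\|\delta\|\le\Lambda^{-C}$ up to time $T$.
\end{proof}

Let $L(t)=D\cF(U(t))$. The difference $L\delta-(M(\rho)\delta_x)_x$ also obeys \eqref{rem}, so $L$ satisfies a G\aa rding inequality for the scalar product $\langle S\cdot,\cdot\rangle$. By Lions' theorem \cite[Chapter 3]{LM}, the problem
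\begin{equation}\label{lin}
\partial_t\delta=L\delta+\mathfrak f,\qquad\delta(0)=\delta_0\in\mathbb H,\qquad\mathfrak f\in L^2(0,T;\mathbb V'),
\end{equation}
and its backward adjoint are well posed in $\mathbb W$. The energy estimate above bounds $\|\delta\|_{\mathbb Y}$ by $e^\ell(\|\delta_0\|+\|\mathfrak f\|_{L^2\mathbb V'})$. For $\mathfrak f=(0,f)$ we write
\[
\delta(T)=J\delta_0+\cA f.
\]
The operator $J$ is compact on $\mathbb H$. Indeed, $\mathbb W$ embeds compactly in $L^2(0,T;\mathbb H)$, and $\|\delta(T)\|\le e^\ell\|\delta(t)\|$ for every $t$ when $\mathfrak f=0$.

\begin{lemma}\label{taylor}
Let $U^1$ be driven by $w^1$ and $U^2$ by $w^1+\int_0^\cdot f$. Put $\delta_0=U^2(0)-U^1(0)$ and
\[
\Delta=\|U^1(0)-U(0)\|+\|w^1-w\|_E+\|\delta_0\|+\|f\|_{L^2_{t,x}}.
\]
There is $C$, depending on $U$ only through an upper bound for $\ell$, such that $\Delta\le1/C$ implies
\[
\|U^2(T)-U^1(T)-J\delta_0-\cA f\|\le C\Delta\big(\|\delta_0\|+\|f\|_{L^2_{t,x}}\big).
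\]
\end{lemma}
\begin{proof}
By \eqref{structure} and $L^1\subset H^{-1}$, the map $\cF$ is of class $C^2$ from a ball about $U$ in $\mathbb Y$ to $L^2(0,T;\mathbb V')$. The radius and the bounds are controlled by $\ell$. Proposition \ref{stab} gives $\|U^i-U\|_{\mathbb Y}\le C\Delta$. Hence $U^2-U^1$ solves \eqref{lin} with $\mathfrak f=(0,f)+\mathcal R$ and $\|\mathcal R\|_{L^2\mathbb V'}\le C\Delta\|U^2-U^1\|_{\mathbb Y}$. The linear estimate first gives $\|U^2-U^1\|_{\mathbb Y}\le C(\|\delta_0\|+\|f\|_{L^2_{t,x}})$, by absorption, and then the claim.
\end{proof}

\subsection{Control of the linearized system}
From \eqref{F},
\begin{equation}\label{L0f}
L(0,f)=\Big(-\Big(\frac\varsigma\rho(\rho f)_x\Big)_x,\ (\rho^{\alpha-1}f_x)_x+Qf_x-(uf)_x-\varepsilon f\Big).
\end{equation}
A variation $\delta=(\delta_1,\delta_2)$ corresponds to the density variation $\delta\rho$ defined by $\delta_1=(\frac\varsigma\rho\delta\rho)_x$ and $\int\delta\rho=0$. The first row of $\partial_t\delta=L\delta$ is equivalent to
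\begin{equation}\label{lincont}
\partial_t\delta\rho+(u\,\delta\rho+\rho\,\delta_2)_x=0.
\end{equation}
For $b\in L^2(0,T;l^2)$ we write $\sigma b=\sum_kb_k\sigma_k$.

\begin{lemma}\label{qv}
For $\mathfrak m$-almost every $w$ the following holds. If $\omega:[0,T]\to H^{-2}$ and $t\mapsto\langle\omega(t),w(t)\rangle$ are both absolutely continuous, then $\langle\omega(t),\sigma_k\rangle=0$ for all $t$ and $k$.
\end{lemma}
\begin{proof}
Let $\Delta_jw$ be the increments along the dyadic partitions $(t_j)$ of $[0,T]$. By a second moment computation and the Borel-Cantelli lemma, almost surely $\sum_j\|\Delta_jw\|_{H^2}^2$ stays bounded and
\[
\sum_{t_j<t}\Delta_jw\otimes\Delta_jw\longrightarrow t\sum_k\sigma_k\otimes\sigma_k\quad\text{in }H^2\otimes H^2
\]
at all dyadic times $t$. Fix such a path. Approximating $\omega$ uniformly by step functions, we get
\[
\sum_j\langle\omega(t_j),\Delta_jw\rangle^2\longrightarrow\int_0^T\sum_k\langle\omega(t),\sigma_k\rangle^2dt.
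\]
On the other hand, $\langle\omega(t_j),\Delta_jw\rangle=\Delta_j\langle\omega,w\rangle-\langle\Delta_j\omega,w(t_{j+1})\rangle$. By absolute continuity, the sums of the squares of both terms tend to zero.
\end{proof}

\begin{proposition}\label{dense}
Assume \eqref{H}. There is $r_0>0$ such that, if $\|U(0)\|\le r_0$ and $w$ is as in Lemma \ref{qv}, then $\{\cA\sigma b:b\in L^2(0,T;l^2)\}$ is dense in $\mathbb H$.
\end{proposition}
\begin{proof}
Let $\Psi=(\Psi_1,\Psi_2)\in\mathbb W$ solve $-\partial_t\Psi=L^*\Psi$, with $\Psi(T)$ orthogonal to this set. For $\zeta\in\mathbb W$,
\begin{equation}\label{dual}
\frac d{dt}\langle\Psi,\zeta\rangle=\langle\Psi,\partial_t\zeta-L\zeta\rangle.
\end{equation}
In particular $\langle\Psi(T),\cA f\rangle=\int_0^T\langle\Psi_2,f\rangle dt$. Hence the closed space
\[
\mathcal H=\{f\in L^2:\langle\Psi_2(t),f\rangle=0\text{ for all }t\}
\]
contains every $\sigma_k$. We must show that $\Psi=0$.

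\emph{Step 1: $\Psi_2$ is constant in space.} Let $f\in\mathcal H$ be smooth. By \eqref{dual}, $\langle\Psi,L(0,f)\rangle=0$. By \eqref{L0f} and the regularity of $\rho$ and $\tilde u$, the function $L(0,f)+(0,(wf)_x)$ belongs to $\mathbb W$. Therefore $\langle\Psi_2,(wf)_x\rangle$ is absolutely continuous. The functional $v\mapsto\langle\Psi_2(t),(vf)_x\rangle$ is absolutely continuous with values in $H^{-2}$, because $\Psi_2\in H^1(0,T;H^{-1})$. Lemma \ref{qv} gives $(\sigma_kf)_x\in\mathcal H$. Thus $\mathcal H\supset\mathcal H_\sigma$, and \eqref{H} shows that $\Psi_2=\psi(t)$. The adjoint equation now gives, for almost every $t$,
\begin{equation}\label{psi}
\langle\Psi,L(0,f)\rangle=-\psi'\int f\qquad\text{for all }f\in H^1.
\end{equation}

\emph{Step 2: $\psi=0$.} Taking $f=1/\rho$ in \eqref{psi}, we obtain
\[
\psi'=(\varepsilon+\kappa_\rho)\psi,\qquad\kappa_\rho=\int\rho^{\alpha-4}\rho_x^2\Big/\int\rho^{-1}.
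\]
So either $\psi\equiv0$ or $\psi$ never vanishes. Suppose the latter. Let $g(x)$ be smooth with zero mean, and set
\[
\zeta=(\zeta_1,0),\qquad\zeta_1=[L(0,g)]_1,\qquad v=ug_x-gu_x.
\]
Then $\zeta\in\mathbb W$, and \eqref{psi} gives $\langle\Psi,\zeta\rangle=-\psi\int Qg_x$. Since $Q_t=-(\rho^{\alpha-1}u_x+uQ)_x$,
\begin{equation}\label{way1}
\frac d{dt}\langle\Psi,\zeta\rangle=-(\varepsilon+\kappa_\rho)\psi\int Qg_x-\psi\int(\rho^{\alpha-1}u_x+uQ)g_{xx}.
\end{equation}
We compute the same derivative from \eqref{dual}. The density variation of $\zeta$ is $\delta\rho=-(\rho g)_x$, and $(\delta\rho,v)$ solves \eqref{lincont}. Hence
\[
\partial_t\zeta-L\zeta=L(0,v)-\big(0,[L(\zeta_1,v)]_2\big).
\]
Linearizing $\int\cF_2=\int(Qu_x-\varepsilon u)$ gives
\[
\int[L(\zeta_1,v)]_2=\int\big(\rho^{\alpha-2}(\rho g)_xu_{xx}+Qv_x-\varepsilon v\big)=\int\big(\rho^{\alpha-1}g_xu_{xx}+uQg_{xx}-\varepsilon v\big).
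\]
By \eqref{psi} and $\int v=2\int ug_x$, we arrive at
\begin{equation}\label{way2}
\frac d{dt}\langle\Psi,\zeta\rangle=-2\kappa_\rho\psi\int ug_x-\psi\int\big(\rho^{\alpha-1}g_xu_{xx}+uQg_{xx}\big).
\end{equation}
Comparing \eqref{way1} with \eqref{way2} and dividing by $\psi$, we find
\[
\langle\omega_\rho,u\rangle=(\varepsilon+\kappa_\rho)\int Qg_x,\qquad
\langle\omega_\rho,f\rangle:=\int\rho^{\alpha-1}(g_xf_{xx}-f_xg_{xx})+2\kappa_\rho\int fg_x.
\]
The right-hand side of the first identity is absolutely continuous in time, and so is $\omega_\rho\in H^{-2}$. The same holds for $\langle\omega_\rho,\tilde u\rangle$ after one integration by parts, since $(\rho^{\alpha-1}g_x)_x$ and $\tilde u_x$ lie in $L^2H^1\cap H^1H^{-1}$. Lemma \ref{qv} therefore gives $\langle\omega_{\rho(0)},\sigma_k\rangle=0$ for all $k$.

By \eqref{H} some $\sigma_k$ is not constant. Fix $k$ and $g$ such that $\langle\omega_1,\sigma_k\rangle=-2\int\partial_x\sigma_k\,g_{xx}\ne0$. Since $\omega_\rho$ depends continuously on $\rho\in H^1$, we reach a contradiction if $r_0$ is small.

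\emph{Step 3.} Now \eqref{psi} says that $\int\partial_x\Psi_1\frac\varsigma\rho(\rho f)_x=0$ for all $f$. So $\frac\varsigma\rho\partial_x\Psi_1$ is constant in space, and the constant is zero by periodicity. As $\Psi_1$ has zero mean, $\Psi=0$.
\end{proof}

\begin{proposition}\label{null}
For every $\delta_0\in\mathbb H$ there is a control $f$ with $J\delta_0+\cA f=0$ and $\|f\|_{L^2_{t,x}}\le C\|\delta_0\|$. The constant depends only on upper bounds for $\ell$ and $\|U(0)\|_{H^1}$, and $f(t)$ depends only on $\delta_0$ and on $U|_{[0,t]}$.
\end{proposition}
\begin{proof}
Let $\delta$ solve \eqref{lin} with $\mathfrak f=0$. Let $\chi(t)$ be smooth, equal to $1$ near $0$ and to $0$ near $T$. Set
\[
g=-\chi'\rho^{-1}\partial_x^{-1}\delta\rho,\qquad\zeta=\chi\delta+(0,g).
\]
Then $\zeta(0)=\delta_0$ and $\zeta(T)=0$. By \eqref{L0f}, $\partial_t\zeta-L\zeta=(0,f)$ with $f=\chi'\delta_2+g_t-[L(0,g)]_2$. Proposition \ref{stab}(i) and \eqref{lincont} give $\|g\|_{H^2}+\|g_t\|\le C\|\delta\|\le C\|\delta_0\|$, which bounds $f$.
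\end{proof}

\section{Invariant measures}\label{Sec5}
\subsection{Krylov-Bogoliubov method}
\begin{proof}[Proof of Theorem \ref{thm1}]
Fix an initial state and let $\nu_t=\frac1t\int_0^t\operatorname{Law}(U(s))\,ds$ for $t\ge1$. By \eqref{drift} and \eqref{balance}, $\int(F+\cD)\,d\nu_t$ is bounded. By \eqref{staticbounds}, on $\{F+\cD\le R\}$ both $\|U\|_{H^1}$ and $\|\log\rho\|_{L^\infty}$ are bounded. This set is thus relatively compact in $\cX$, and $(\nu_t)$ is tight. By Prokhorov's theorem and the Feller property, a subsequence converges to an invariant probability measure.

If $\nu$ is any invariant probability measure, \eqref{drift} gives
\[
\int(F\wedge R)\,d\nu\le\int\big((1-c_0)^nF+C_0/c_0\big)\wedge R\,d\nu.
\]
Letting $n\to\infty$ and then $R\to\infty$, we get $\int F\,d\nu\le C_0/c_0$. For the stationary solution, \eqref{balance} and localization give $\E\int_0^1\cD\,dt<\infty$. Hence $\mathcal Z$ is a martingale, and taking expectations in \eqref{balance} proves the identity in \eqref{moments}.
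\end{proof}

\subsection{Recurrence}
From now on \eqref{H} holds and $T$ is the time in Proposition \ref{lyap}. We write $U_n=U(nT)$ and $P=\cP_T$, and $\ell_n$ is the number $\ell$ attached to the step from $U_n$ to $U_{n+1}$.

\begin{lemma}\label{access}
For all $R,r>0$ there are $n\ge1$ and $\eta>0$ such that $F(U_0)\le R$ and $\sup_{[0,nT]}\|w\|_{H^2}\le\eta$ imply $\|U_n\|\le r$.
\end{lemma}
\begin{proof}
For $w=0$, \eqref{balance} reads $\frac d{dt}\cE=-\cD$. On $\{F\le R\}$ the difference $\cE-h(1)$ is comparable to $\|U\|^2$, and $\|U\|^2\le C\cD$ by \eqref{staticbounds}. So the unforced solution tends to $0$ uniformly on this set. Choose $n$ such that its norm at time $nT$ is at most $r/2$. Then apply Proposition \ref{stab}(ii) on $[0,nT]$ with the unforced solution as the reference. Its $\Xi$ is bounded in terms of $R$.
\end{proof}

The next lemma is a standard form of the Foster-Lyapunov argument.

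\begin{lemma}\label{FL}
Let $\mathsf P$ be a Markov kernel with $\mathsf PV\le(1-c)V+C'$, where $V\ge1$ and $0<c<1$. Let $\tilde{\mathsf P}\le\mathsf P$ be a nonnegative kernel such that $\tilde{\mathsf P}^n1\le1-p$ on $\{V\le4C'/c^2\}$, for some $n\ge1$ and $p\in(0,1)$. Then $\tilde{\mathsf P}^j1\le C\lambda^jV$ for all $j$, where $C$ and $\lambda<1$ depend only on $c,C',n,p$.
\end{lemma}
\begin{proof}
We have $\mathsf P^nV\le(1-c)V+C'/c$. Let $\Gamma=2C'/(cp)$. On $\{V\le4C'/c^2\}$, the function $\tilde{\mathsf P}^n(V+\Gamma)$ is at most $(1-c)V+(1-\frac p2)\Gamma$. Elsewhere it is at most $(1-\frac{3c}4)V+\Gamma$, and there $\Gamma\le cV/(2p)$. In both cases it is at most $\lambda_0(V+\Gamma)$ for some $\lambda_0<1$, and we iterate.
\end{proof}

We decrease the number $r_0$ of Proposition \ref{dense} so that $|\log\rho|\le1$ when $\|U\|\le r_0$, and we define the compact set
\[
K=\{U\in\cX:\|U\|\le r_0,\ \|U\|_{H^1}\le R_0\}.
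\]
By Lemma \ref{access} there are $n_0$ and $p_1>0$ such that $\PP(\|U_{n_0}\|\le r_0)\ge2p_1$ whenever $F(U_0)\le4C_0/c_0^2$. By Proposition \ref{stab}(i), \eqref{ellmom} and \eqref{drift}, we can fix $R_0$ so large that
\begin{equation}\label{hitK}
\PP(U_{n_0}\in K)\ge p_1\qquad\text{whenever }F(U_0)\le4C_0/c_0^2.
\end{equation}

\subsection{Coupling}
Given $U_0,U_0'\in\cX$ and paths $w,w'$, let $U_1,U_1'$ be the states at time $T$. We write $d_n=\|U_n-U_n'\|$.

\begin{proposition}\label{couple}
Let $N>0$. For all $U_0,U_0'\in\cX$ one can construct, measurably in $(U_0,U_0')$, paths $w,w'$ of law $\mathfrak m$ and events $\cG,\cB$ as follows. The law of $(w,\one_\cG)$ depends only on $U_0$, and $\PP(\cG)\ge\frac12$ if $U_0\in K$. There are $r,C>0$ such that, if $d_0\le r$, then $\PP(\cB)\le C\sqrt{d_0}$ and, outside $\cB$,
\begin{align}
d_1&\le e^{-N}d_0&&\text{on }\cG,\label{good}\\
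d_1&\le e^{\hat\ell}d_0&&\text{on }\cG^c\cap\{d_0\le e^{-\hat\ell}\}.\label{neutral}
\end{align}
Here $\hat\ell=\ell+C_1$, where $\ell$ is attached to $(U_0,w)$ and $C_1\ge0$ does not depend on $N$. Under \eqref{ND} the same holds with \eqref{good} replaced by $d_1\le d_0^{1+c_1}$, where $c_1=1/(4s)$.
\end{proposition}
\begin{proof}
If $U_0\notin K$, take $w'=w$ and $\cG=\cB=\emptyset$, and use Proposition \ref{stab}(ii). Let $U_0\in K$ and $\delta_0=U_0'-U_0$. Below we define $\cG$ and, for $d_0\le r$, a shifted path $\hat w$ whose law is within $C\sqrt{d_0}$ of $\mathfrak m$ in total variation. A measurable maximal coupling \cite[Section 1.2]{KS} then provides $w'$ of law $\mathfrak m$ such that $\cB=\{w'\ne\hat w\}$ has probability at most $C\sqrt{d_0}$. For $d_0>r$ we take $w'=w$.

\emph{Under \eqref{H}.} Fix $U^*\in K$. Choose a compact set $\Gamma\subset E$ with $\mathfrak m(\Gamma)\ge\frac12$, made of paths for which the solution from $U^*$ exists and Lemma \ref{qv} holds. Let $w^*\in\Gamma$, and let $J,\cA$ be the operators of the corresponding solution. Since $J$ is compact, Proposition \ref{dense} gives a finite rank operator $\mathcal Q:\mathbb H\to L^2(0,T;l^2)$ with $\|J+\cA\sigma\mathcal Q\|\le\frac12e^{-N}$. By Lemma \ref{taylor} there is $r^*>0$ such that \eqref{good} holds whenever
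\[
\|U_0-U^*\|\le r^*,\quad d_0\le r^*,\quad\|w-w^*\|_E\le2r^*,\quad w'=w+\int_0^\cdot\sigma\mathcal Q\delta_0.
\]
Cover $\Gamma$ by finitely many open balls with centres $w_i^*$ and radii $r_i^*$, $i\ge1$. Take Lipschitz functions $\chi_i\ge0$ supported in the doubled balls, with $\sum_{i\ge1}\chi_i\le1$ and equality on $\Gamma$. Put $\chi_0=1-\sum_{i\ge1}\chi_i$, $h_0=0$ and $h_i=\int_0^\cdot\sigma\mathcal Q_i\delta_0$.

Draw $w$ with law $\mathfrak m$, and then an index $i$ with probability $\chi_i(w)$. Set $\cG=\{i\ne0\}$ and $\hat w=w+h_i$. For measurable $\phi$ with $|\phi|\le1$,
\begin{align*}
\E\phi(\hat w)-\int\phi\,d\mathfrak m={}&\sum_i\int\phi(w+h_i)\big(\chi_i(w)-\chi_i(w+h_i)\big)\,d\mathfrak m\\
&+\sum_i\int\big((\phi\chi_i)(w+h_i)-(\phi\chi_i)(w)\big)\,d\mathfrak m.
\end{align*}
The first sum is $O(d_0)$ because the $\chi_i$ are Lipschitz. The second is $O(d_0)$ by the Cameron-Martin theorem and Pinsker's inequality. On $\cG^c$ we have $\hat w=w$, so \eqref{neutral} holds with $C_1=0$. This construction works for $\|U_0-U^*\|<\min_ir_i^*$, and finitely many such neighbourhoods cover $K$.

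\emph{Under \eqref{ND}.} By \eqref{ellmom} there is $\ell_*$ such that $\cG=\{\ell\le\ell_*\}$ has probability at least $\frac12$ for all $U_0\in K$. On $\cG$, the control $f$ of Proposition \ref{null} satisfies $\|f\|_{L^2_{t,x}}\le C_2d_0$, with $C_2$ depending only on $K$ and $\ell_*$. Switch $f$ off when $\int_0^t\|f\|^2$ reaches $C_2^2d_0^2$. The resulting control is adapted, and it is unchanged on $\cG$.

For $d_0>0$ let $n=\lceil d_0^{-1/(2s)}\rceil$, let $\Pi_n$ be the projection on trigonometric polynomials of degree at most $n$, and put $\hat w=w+\int_0^\cdot\Pi_nf$. By \eqref{ND}, $\Pi_nf=\sigma b$ with $b$ adapted and $\|b\|_{L^2l^2}\le Cn^sd_0\le C\sqrt{d_0}$. Girsanov's theorem and Pinsker's inequality give the total variation bound. On $\cG\setminus\cB$, Lemma \ref{taylor} and $J\delta_0=-\cA f$ give
\[
d_1\le\|\cA(\Pi_nf-f)\|+Cd_0^2\le C\|\Pi_nf-f\|_{L^2H^{-1}}+Cd_0^2\le\frac{Cd_0}n+Cd_0^2\le d_0^{1+c_1}
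\]
for small $r$. Finally, Proposition \ref{stab}(ii) gives \eqref{neutral} with $C_1=\log(1+C_2)$.
\end{proof}

We now iterate this coupling. Each of $(U_n)$ and $(U_n')$ is a Markov chain with kernel $P$ for the joint filtration. Let $\mathsf n_n=\sum_{j<n}\one_{\cG_j}$, and assume $\|U_0\|\le r_0$.

Apply Lemma \ref{FL} to the kernel $\tilde{\mathsf P}\phi(U_0)=\E[2^{-\one_\cG}\phi(U_1)]$. By \eqref{hitK}, its hypothesis holds with $n=n_0+1$ and $p=p_1/4$. Thus $\E2^{-\mathsf n_n}\le C\lambda^n$. By Markov's inequality there are $\kappa,c,C>0$, independent of $N$, such that
\begin{equation}\label{count}
\PP(\mathsf n_n<\kappa n-y)\le C2^{-y}e^{-cn}\qquad(n\ge1,\ y\ge0).
\end{equation}

Next fix $k\ge2$ and let $G=F^{1/k}$. By \eqref{drift} and Jensen's inequality, $PG\le(1-c_0)^{1/k}G+C$. By \eqref{ellmom}, the conditional expectation of $\hat\ell_j$ given the past is at most
\[
CG(U_j)\le C_3\big(1+G(U_j)-PG(U_j)\big),
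\]
with $C_3$ independent of $N$. Summing gives $\sum_{j<n}\hat\ell_j\le C_3n+C_3G(U_0)+\mathcal M_n$. The increments of the martingale $\mathcal M_n$ are the centred variables $\hat\ell_j+C_3G(U_{j+1})$, which are bounded in $L^k(\PP)$ uniformly in $j$. Burkholder's inequality yields
\begin{equation}\label{sumell}
\PP\Big(\sum_{j<n}\hat\ell_j>(C_3+1)n+y\Big)\le Cn^{k/2}(n+y)^{-k}.
\end{equation}

\begin{proposition}\label{attempt}
Let $k>2$. For a suitable $N$ there are $r_1>0$ and a stopping time $\tau\in\mathbb N\cup\{\infty\}$ such that, whenever $\|U_0\|,\|U_0'\|\le r_1$,
\[
d_n\le e^{-n}\ \text{ for }n<\tau,\qquad\PP(\tau<\infty)\le\tfrac14,\qquad\PP(\tau=n)\le Cn^{-k/2}.
\]
Under \eqref{ND}, the last bound can be replaced by $Ce^{-cn}$.
\end{proposition}
\begin{proof}
Let $y$ be large. The constants in this proof do not depend on $y$.

\emph{Under \eqref{H}.} Take $N=(C_3+2)/\kappa$ and $2r_1=e^{-(N+2)y}$. Let $\tau$ be the first $n\ge1$ at which $\cB_{n-1}$ or one of the events in \eqref{count} and \eqref{sumell} occurs. We claim that, for $n<\tau$,
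\[
-\log d_n\ge(N+2)y+N\mathsf n_n-\sum_{j<n}\hat\ell_j\ge y+n.
\]
The second inequality follows from the definition of $\tau$. The first follows by induction from \eqref{good} and \eqref{neutral}. Indeed, $d_{n-1}\le e^{-y}\le r$, and on $\cG_{n-1}^c$ the second inequality at time $n$ ensures that $d_{n-1}\le e^{-\hat\ell_{n-1}}$. Hence
\[
\PP(\tau=n)\le Ce^{-(y+n)/2}+C2^{-y}e^{-cn}+Cn^{k/2}(n+y)^{-k}\le C(n+y)^{-k/2}.
\]
The sum over $n$ is at most $\frac14$ for large $y$.

\emph{Under \eqref{ND}.} Use the second version of Proposition \ref{couple}. Let $y_n=e^y(1+c_1)^{\kappa n}$ and define $r_1$ by $-\log(2r_1)=2e^y(1+c_1)^y$. Let $\tau$ be the first $n\ge1$ at which $\cB_{n-1}$ occurs, or $\mathsf n_n<\kappa n-y$, or $\hat\ell_{n-1}>y_{n-1}/(n+1)^2$. Since $\prod_{j\ge2}(1-j^{-2})=\frac12$, induction gives, for $n<\tau$,
\[
-\log d_n\ge-\log(2r_1)\,(1+c_1)^{\mathsf n_n}\prod_{j=2}^{n+1}(1-j^{-2})\ge y_n\ge y+n.
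\]
By \eqref{count}, \eqref{ellmom} and Markov's inequality,
\[
\PP(\tau=n)\le Ce^{-y_{n-1}/2}+C2^{-y}e^{-cn}+\frac{C(n+1)^2}{y_{n-1}}\le C2^{-y}e^{-cn}.\qedhere
\]
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $m\ge1$ and take $k=4m+8$ in Proposition \ref{attempt}. Let $U_0,U_0'\in\cX$ and $V_n=F(U_n)+F(U_n')$. We alternate two phases.

In a \emph{waiting phase}, both solutions are driven by the same noise until both have norm at most $r_1$. Lemma \ref{access}, and Lemma \ref{FL} for the pair killed on entering this set, show that the length $\vartheta$ of this phase satisfies
\begin{equation}\label{wait}
\E e^{c_2\vartheta}\le(\E e^{2c_2\vartheta})^{1/2}\le CV^{1/2}
\end{equation}
for some $c_2>0$. Here $V$ is the value of $V_n$ at the start of the phase.

Then comes an \emph{attempt}, in which the coupling of Proposition \ref{attempt} runs until the time $\tau$. If $\tau<\infty$, the attempt fails and a new waiting phase begins. Let $\zeta$ be the total length of a failed attempt and of the following waiting phase. Counting time from the start of the attempt, we have $\E V_n\le C$ by \eqref{drift}. So \eqref{wait} and the Cauchy-Schwarz inequality give
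\[
\E[\zeta^m;\tau<\infty]\le C\sum_nn^m\,\E[\one_{\{\tau=n\}}V_n^{1/2}]\le C\sum_nn^m\,\PP(\tau=n)^{1/2}\le C,
\]
uniformly in the starting point of the attempt. Let $\mathcal T$ be the starting time of the first attempt that never fails. Each attempt fails with conditional probability at most $\frac14$. By Minkowski's inequality,
\[
(\E\mathcal T^m)^{1/m}\le(\E\vartheta^m)^{1/m}+\sum_{i\ge0}(C4^{-i})^{1/m},\qquad\text{so}\qquad\E\mathcal T^m\le CV_0.
\]
Under \eqref{ND}, the same computation gives $\E[e^{c_3\zeta};\tau<\infty]\le C$ for some $c_3>0$. After decreasing $c_3$, H\"older's inequality makes this expectation at most $\frac12$. Summing a geometric series, we get $\E e^{c_3\mathcal T}\le CV_0$.

On $\{\mathcal T\le n/2\}$ we have $d_n\le e^{-n/2}$. By \eqref{rhoA} and \eqref{staticbounds}, the $H^1\times L^2$ distance between the two states is at most $CV_nd_n$. Hence, for $\phi$ as in the theorem,
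\[
|P^n\phi(U_0)-P^n\phi(U_0')|\le2\PP(\mathcal T>n/2)+Ce^{-n/2}\E V_n\le C(1+n)^{-m}V_0.
\]
Under \eqref{ND} the right-hand side can be replaced by $Ce^{-cn}V_0$.

Finally, write $t=nT+t'$ with $0\le t'<T$. Integrate the last inequality in $U_0$ against the law of the solution at time $t'$, and in $U_0'$ against any invariant probability measure $\nu$. By \eqref{drift} and \eqref{moments}, this gives \eqref{mixing} and its exponential version. As $\nu$ was arbitrary and bounded Lipschitz functions determine a measure, $\nu$ is unique.
\end{proof}

\appendix
\section{Noises satisfying the H\"ormander condition}\label{app}
\begin{lemma}
\leavevmode
\begin{itemize}
\item[(i)] Let $\mathcal J$ be a nonempty set of positive integers. Suppose that the span of the $\sigma_k$ contains $\cos2\pi jx$ and $\sin2\pi jx$ for all $j\in\mathcal J$. If $\gcd\mathcal J=1$, then \eqref{H} holds. If these functions span the noise and $\gcd\mathcal J>1$, then \eqref{H} fails.
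\item[(ii)] If the span of the $\sigma_k$ contains $g=c+\cos2\pi x$ for some $c>1$, then $\mathcal H_\sigma=L^2(\T)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We complexify and write $\mathrm e_n=e^{2\pi inx}$, so that $(\mathrm e_n\mathrm e_j)_x=2\pi i(n+j)\mathrm e_{n+j}$. If $\gcd\mathcal J=1$, every $n\ne0$ is a sum of elements of $\mathcal J\cup(-\mathcal J)$. In a shortest such sum no partial sum vanishes, and hence $\mathrm e_n\in\mathcal H_\sigma$. In the second case all elements of $\mathcal H_\sigma$ have period $1/\gcd\mathcal J$.

(ii) Introduce the angle $\vartheta$ by $d\vartheta=\omega\,dx/g$ and $\vartheta(0)=0$, where $\omega=2\pi\sqrt{c^2-1}$. Then $\cos\vartheta=(1+c\cos2\pi x)/g$, and so
\[
g=\frac{c^2-1}{c-\cos\vartheta}=(c^2-1)\sum_{n\ge0}\frac{\cos^n\vartheta}{c^{n+1}}.
\]
As functions of $\vartheta$, $g$ and $g^2$ are therefore analytic, and all their Fourier coefficients are positive. The functions $f_0=g$ and $f_{n+1}=(gf_n)_x$ belong to $\mathcal H_\sigma$ and satisfy $gf_n=\omega^n\partial_\vartheta^n(g^2)$. If $\psi\in L^2$ is orthogonal to all of them, then $\int_0^{2\pi}\psi\,\partial_\vartheta^n(g^2)\,d\vartheta=0$ for every $n$. By analyticity, $\psi$ is orthogonal in $L^2(d\vartheta)$ to all translates of $g^2$. Hence $\psi=0$.
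\end{proof}

\end{document}
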